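\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\sT}{\mathsf T}
\newcommand{\sM}{\mathsf M}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}

\title{\bf Coset Decompositions and Integrability\\ beyond Groups of Type $E_7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The maximally covariant coset decomposition of the magic $\mathcal N=2$, $D=4$ supergravities is extended to all the homogeneous special K\"ahler manifolds $L(q,P,\dot P)$, symmetric or not. The representative is an explicit rational symplectic matrix, covariant under the whole isotropy group.

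The exponential form of the magic decomposition, and the integrability that comes with it, are shown not to extend. For an arbitrary cubic prepotential, three conditions are equivalent: the cubic is a Jordan norm, the geodesics are meromorphic in complex time, and the geodesic flow is meromorphically integrable.

For an arbitrary prepotential, cubic or not, the $D=3^*$ geodesic flow that describes spherical black holes is meromorphically integrable if and only if the scalar manifold is locally symmetric. The obstruction is an explicit residue proportional to $D_lC_{ijk}$.
\end{abstract}

\tableofcontents

\section{Introduction}

A transitive symmetry group of a scalar manifold has two uses. It supplies coordinates in which part of the symmetry is manifest, and it may also integrate the equations of motion. On a symmetric space one object does both: the coset representative $e^X$ is covariant under the isotropy group, and $e^{tX}$ traces out the geodesics. This paper studies how far each property extends within $\mathcal N=2$ supergravity.

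Cacciatori, Cerchiai and Marrani \cite{CCM} gave two decompositions of $E_{7(-25)}/[(E_{6(-78)}\times U(1))/\mathbb Z_3]$. The first is exponential and maximally covariant. The second is of Iwasawa type and is $SO(8)$-covariant. They carried both over to the conformal groups of cubic Euclidean Jordan algebras, which are groups of type $E_7$. Among the problems they left open are the extension to homogeneous non-symmetric manifolds, and the Lax structures behind the Iwasawa formalism after timelike reduction to $D=3^*$.

The homogeneous cubic models and their symmetry algebras were determined in \cite{dWVP,dWVVP}. Their solvable parametrizations are well studied \cite{DFT,paint}, recently also in \cite{FTV}, and triangular symplectic frames exist for every cubic \cite{CFGM}. For symmetric target spaces, Lax pairs and Liouville integrability were established in \cite{FS,Chem,CRV,FST}. For general targets there are ans\"atze and particular families of solutions, see e.g.\ \cite{GOPS,MV}. We know of no earlier result that decides which special geometries are integrable.

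Three results are proved here.
\begin{enumerate}
\item Every homogeneous cubic geometry has a global, rational, maximally covariant coset representative (Theorem \ref{t1}).
\item Among all cubic geometries, only those of Jordan type have meromorphic geodesics or an integrable geodesic flow (Theorem \ref{t2}).
\item Among all special geometries, only the locally symmetric ones have an integrable $D=3^*$ geodesic flow (Theorem \ref{t3}).
\end{enumerate}
The first enlarges the class of models covered by \cite{CCM}, and its proof is short once \cite{dWVVP} is available. The other two are the main results. They assume no homogeneity, and they give converses to the known integrability theorems. We use the criterion of Morales-Ruiz, Ramis and Sim\'o \cite{MRS}, in the form due to Ayoul and Zung \cite{AZ}. The idea of testing it by a residue in the third variational equation is taken from work on homogeneous potentials, in particular that of Combot and Koutschan \cite{CK}.

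Sec.~\ref{s2} sets up the symplectic representation, and Sec.~\ref{s3} constructs the covariant representative. Sec.~\ref{s4} treats the geodesics of cubic models and Sec.~\ref{s5} treats arbitrary prepotentials. Sec.~\ref{s6} discusses the scope of the results.

\section{The Lie algebra $\fg$ in the $\mathbf{2n+2}$}\label{s2}

Let $N(y)=\frac1{3!}d_{ijk}y^iy^jy^k$ be a real cubic on $\R^n$. Let $\mathcal C$ be a connected open cone on which $N>0$ and $g:=-(\log N)''$ is positive definite. The associated \emph{cubic geometry} is, up to a constant factor in the metric,
\begin{equation}
\cM=\{z=x+iy:\ y\in\mathcal C\},\qquad ds^2=g_{ij}(y)\,(dx^idx^j+dy^idy^j).
\end{equation}
Choose $e\in\mathcal C$ with $N(e)=1$, and put $o=ie$. We identify vectors and covectors by $g(e)$, written as a dot and extended complex-bilinearly. Euler's identity gives
\begin{equation}\label{base}
N'(e)=e,\qquad e\cdot e=3,\qquad N''(e)a=(e\cdot a)e-a .
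\end{equation}
By \cite{GST,CVP}, $\cM$ is locally symmetric if and only if the \emph{adjoint identity}
\begin{equation}\label{adj}
\Pi(z):=N'(N'(z))-N(z)z\equiv0
\end{equation}
holds. In that case $N$ is the cubic norm of a Euclidean Jordan algebra, whose conformal group is the duality group.

\subsection{The $d$-tensor and its Legendre transform}

The map $y\mapsto w=N'(y)/N(y)$ is homogeneous of degree $-1$ and has Jacobian $-g$. It is therefore biholomorphic between complex conic neighbourhoods of $\C^*e$. The multiplicative Legendre transform \cite{EKP} is $N_*(w):=1/N(y)$, which is homogeneous of degree $3$. From $w\cdot y=3$ we get $d\log N_*=y\cdot dw$. Hence
\begin{equation}\label{leg}
N_*'(w)=\frac{y}{N(y)},\qquad N_*(N'(y))=N(y)^2,\qquad N_*'(N'(y))=N(y)\,y .
\end{equation}

\begin{lemma}\label{l1}
Put $\rho=N_*-N$. For $\omega\ne0$ and $a\perp e$,
\begin{equation}\label{E}
\rho(\omega e+a)=\frac{E(a)}{\omega}+O(a^5),\qquad E(a):=\tfrac18(a\cdot a)^2-\tfrac12N'(a)\cdot N'(a).
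\end{equation}
If $\cM$ is not locally symmetric, then $E\not\equiv0$ for an open dense set of base points $e$.
\end{lemma}

\begin{proof}
Let $y=e+a$ and $r=a\cdot a$. By \eqref{base}, $N(y)=1-\frac12r+N(a)$. Also $N'(y)=e+\delta$, with $\delta=-a+N'(a)$ and $e\cdot\delta=-\frac12r$. Thus
\begin{align*}
N_*(e+\delta)&=N(y)^2=1-r+2N(a)+\tfrac14r^2+O(a^5),\\
N(e+\delta)&=1+e\cdot\delta+\tfrac12(e\cdot\delta)^2-\tfrac12\delta\cdot\delta+N(\delta)\\
&=1-r+2N(a)+\tfrac18r^2+\tfrac12N'(a)\cdot N'(a)+O(a^5).
\end{align*}
The difference is $E(a)+O(a^5)$. Since $\delta=-a+O(a^2)$, homogeneity gives \eqref{E}.

So $E\equiv0$ exactly when the fourth derivative of $N_*$ vanishes at $w(e)$. This derivative depends rationally on $e$. If it vanishes identically, then $\rho$ is a cubic polynomial with a zero of order four, so $\rho=0$. The last identity in \eqref{leg} is then \eqref{adj}.
\end{proof}

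The quartic $E$ is a form of the tensor that obstructs hidden symmetries in \cite{dWVP,dWVVP}. We extend it to $\C^n$ by projecting along $e$.

\subsection{The matrices $\sT(b)$ and $\sM(z)$}

Give $\R\oplus\R^n\oplus\R^n\oplus\R$ its Euclidean product and the symplectic form
\[
\langle Q,Q'\rangle=Q_0Q_3'-Q_1\cdot Q_2'+Q_2\cdot Q_1'-Q_3Q_0'.
\]
The holomorphic section and the generators of translations are
\begin{equation}
\Omega(z)=(1,z,N'(z),N(z)),\qquad \sT(b)Q=(0,\ Q_0b,\ N''(b)Q_1,\ b\cdot Q_2),\qquad \sT(b)^4=0 .
\end{equation}
Let $G\subset Sp(2n+2,\R)$ be the connected duality group. It is the identity component of the stabilizer of the Zariski closure of the Lagrangian cone $\C^*\Omega$. An element $X\in\mathfrak{sp}(2n+2,\R)$ is tangent to this cone, and so lies in $\fg$, exactly when $\langle\Omega,X\Omega\rangle\equiv0$. Substitution gives
\begin{equation}\label{hidden}
\langle\Omega,\sT(b)^T\Omega\rangle=2\,b\cdot\Pi(z).
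\end{equation}
When this vanishes, $\sT(b)^T$ acts by $\delta z=N''(b)N'(z)-(b\cdot z)z$.

The black hole potential is, up to a constant, the Hodge norm $Q\cdot\sM(z)^{-1}Q$, where (see e.g.\ \cite{CFGM})
\begin{equation}\label{M}
\sM(z)=e^{\sT(x)}\diag\big(N^{-1},\,(Ng)^{-1},\,Ng,\,N\big)\,e^{\sT(x)^T}
\end{equation}
and $N,g$ are evaluated at $y$. To check this in our conventions, note that $Q\mapsto(Q_3,-Q_2,Q_1,-Q_0)$ has eigenvalue $-i$ on $\Omega(o)$ and $+i$ on $D_j\Omega(o)$. It is therefore the Weil operator at $o$, and $\sM(o)=1$. Translations and changes of base point give \eqref{M} everywhere. Dualities preserve the Hodge norm, so
\begin{equation}\label{equiv}
\sM(S\cdot z)=S\,\sM(z)\,S^T,\qquad S\in G .
\end{equation}

\subsection{The homogeneous models}

We call a cubic geometry \emph{homogeneous} if the linear maps preserving $N$ up to scale act transitively on $\mathcal C$. Apart from the $T^3$ model, these are the spaces $L(q,P,\dot P)$ of \cite{dWVP}, with $q\ge-1$.

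Write $z=(s,\ell,\psi)\in\C\oplus\C^{q+2}\oplus\C^p$. Let $\gamma_1,\dots,\gamma_{q+1}$ be real symmetric $p\times p$ matrices with $\{\gamma_\mu,\gamma_\nu\}=2\delta_{\mu\nu}$. The integers $P,\dot P$ count the irreducible summands of this Clifford module. Then
\begin{equation}\label{LqP}
N=s\,\eta(\ell)-\tfrac12\psi^T\gamma(\ell)\psi,\qquad
\eta(\ell)=\tfrac12\ell\cdot\tilde\ell,\qquad
\gamma(\ell)=\tfrac1{\sqrt2}(\ell_0+\ell_\mu\gamma_\mu),
\end{equation}
where $\tilde\ell=(\ell_0,-\ell_\mu)$. The cone is $\{\ell_0>0,\ \eta>0,\ N>0\}$. The base point is $e=(1,\ell_e,0)$ with $\ell_e=(\sqrt2,0,\dots,0)$, and these coordinates are orthonormal for $g(e)$.

Let $\mathsf H\in\fg$ generate $(s,\ell,\psi)\mapsto(\lambda^2s,\ell,\lambda\psi)$. It is a diagonal matrix with eigenvalues $0,\pm1$. We use the following result of \cite{dWVVP}: if $\cM$ is not symmetric, then $\mathsf H$ grades the duality algebra as
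\begin{equation}\label{grading}
\fg=\fg_0\oplus\fg_1\oplus\fg_2,\qquad
\fg_0=\R\mathsf H\oplus\mathfrak{so}(q+2,2)\oplus\mathfrak s_q,\qquad
\dim\fg_1=2p,\quad\dim\fg_2=1 .
\end{equation}
Here $\mathfrak s_q\subset\mathfrak{so}(p)$ is the commutant of the $\gamma_\mu$.

These generators can be written explicitly. For $b\in\R^{q+2}$, the Clifford relations give
\[
\gamma(\ell)\gamma(b)\gamma(\ell)=(b\cdot\ell)\gamma(\ell)-\eta(\ell)\gamma(\tilde b).
\]
It follows that
\[
b\cdot N'(N'(z))=\eta(\ell)\big[s\,b\cdot\ell-\tfrac12\psi^T\gamma(\tilde b)\psi\big]
-\tfrac12\psi^T\gamma(\ell)\gamma(b)\gamma(\ell)\psi=(b\cdot\ell)N(z).
\]
By \eqref{hidden}, $\sT(0,b,0)^T\in\fg$. On $\psi=0$ it acts by
\begin{equation}\label{conf}
\delta s=0,\qquad\delta\ell=\eta(\ell)\tilde b-(b\cdot\ell)\ell,\qquad\delta\psi=0 .
\end{equation}
These are the special conformal transformations of $\ell$. So the $\sT(0,b,0)$ and their transposes generate $\mathfrak{so}(q+2,2)$. Since $\mathsf H$ is symmetric and $\mathfrak s_q$ is antisymmetric, \emph{$\fg_0$ is closed under transposition}.

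The ideal $\fu:=\fg_1\oplus\fg_2$ consists of the matrices
\begin{equation}\label{xi}
\xi=\sT(\sigma,0,\chi)+\big[\sT(0,\ell_e,0)^T,\sT(0,0,\chi')\big],\qquad\sigma\in\R,\quad\chi,\chi'\in\R^p .
\end{equation}
Indeed these have positive degree, and they span $2p+1$ dimensions because they act by $\delta\psi=\chi-\gamma(\tilde\ell)\chi'$. As $\mathsf H$ has only three eigenvalues, $\xi^3=0$.

\section{Manifestly $K$-covariant Coset Construction}\label{s3}

Let $\cM=G/K$ be a homogeneous cubic geometry, with $K$ the stabilizer of $o$. If $\cM$ is symmetric, put $\fg_0=\fg$, $\fu=0$ and $\cM_0=\cM$. Here too $\fg_0$ is closed under transposition, being generated by all the $\sT(b)$ and $\sT(b)^T$. If $\cM$ is not symmetric, take $\fu$ from \eqref{xi} and put
\[
\cM_0=\{z\in\cM:\ \psi=0,\ \mathrm{Re}\,s=0\}.
\]

\begin{theorem}\label{t1}
For $\xi\in\fu$ and $v=x+iy\in\cM_0$ define
\begin{align}
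\cL(\xi,v)&=\frac1{N(y)}\Big(1+\xi+\tfrac12\xi^2\Big)\,e^{\sT(x)}\,\Delta(y)\,e^{\sT(x)^T},\label{L}\\
\Delta(y)&=\diag\Big(1,\ \ y\otimes y-N''(N'(y)),\ \ N'(y)\otimes N'(y)-N(y)N''(y),\ \ N(y)^2\Big).\notag
\end{align}
Then $\cL$ takes values in $G$, and $N(y)\cL$ is a polynomial in $\xi,x,y$. The map $(\xi,v)\mapsto\cL(\xi,v)\cdot o$ is a diffeomorphism $\fu\times\cM_0\to\cM$, and
\begin{equation}\label{cov}
\cL(k\xi k^{-1},k\cdot v)=k\,\cL(\xi,v)\,k^{-1}\qquad\text{for all }k\in K .
\end{equation}
No coset representative equal to $1$ at $o$ is covariant under a larger subgroup of $G$.
\end{theorem}

\begin{proof}
On $\cM_0$ we have $g^{-1}=y\otimes y-N''(N'(y))$. In the symmetric case this follows from $g^{-1}=-(\log N_*)''$ and $N_*=N$. For \eqref{LqP} at $\psi=0$, both sides equal $\diag\big(s^2,\ \ell\otimes\ell-\eta\,\eta'',\ s\gamma(\tilde\ell)\big)$, where $y=(s,\ell,0)$. Comparison with \eqref{M} gives
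\[
\cL(\xi,v)=e^\xi\,\sM(v).
\]
Polynomiality follows from $\sT(x)^4=0$.

Let $G_0$ be the connected subgroup with Lie algebra $\fg_0$, so that $G=\exp\fu\rtimes G_0$. It is the identity component of a real algebraic group and is closed under transposition. It therefore has a polar decomposition \cite{Mostow}
\[
G_0=\exp(\fp)K_0,\qquad K_0=G_0\cap O(2n+2),
\]
where $\fp$ is the space of symmetric matrices in $\fg_0$. By \eqref{equiv}, $K$ also lies in $O(2n+2)$. The quotients $G/K=\cM$ and $G/K_0\cong\fu\times\fp$ are contractible, so $K$ and $K_0$ are both maximal compact subgroups. Both lie in the compact group $G\cap O(2n+2)$, and hence $K=K_0$. Consequently $(\xi,X)\mapsto e^\xi e^X\cdot o$ is a diffeomorphism $\fu\times\fp\to\cM$.

The orbit $G_0\cdot o$ is $\cM_0$. In the non-symmetric case this holds because $\mathsf H$ rescales $s$, $\mathfrak s_q$ fixes $\cM_0$, and by \eqref{conf} the conformal group fixes $s$ and is transitive on the tube over the light cone. So $X\mapsto v=e^{X/2}\cdot o$ is a diffeomorphism $\fp\to\cM_0$. By \eqref{equiv}, $\sM(v)=e^X$. This proves that $\cL$ is a global representative with values in $G$.

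Eq.~\eqref{cov} follows from \eqref{equiv} and $k^T=k^{-1}$. Finally, suppose a representative equal to $1$ at $o$ is covariant under $S$. Its value at $S\cdot o$ is then $SS^{-1}=1$, which forces $S\cdot o=o$.
\end{proof}

\subsection{Remarks}

For the magic models, \eqref{L} is the matrix $e^X$ of \cite{CCM}, written in a real basis and with the geodesic midpoint $v$ as coordinate. In that case the formula is the familiar relation $\sM=\cL\cL^T$ read backwards.

For the non-symmetric models the manifest covariance is $\mathfrak{so}(q+2)\oplus\mathfrak u(1)\oplus\mathfrak s_q$. This is strictly larger than the paint algebra $\mathfrak{so}(q)\oplus\mathfrak s_q$ of the solvable parametrization \cite{paint}, which generalizes the triality covariance of \cite{CCM}.

\section{The Exponential Parametrization}\label{s4}

Intrinsically, the first decomposition of \cite{CCM} is the Riemannian exponential map, which makes sense for any metric. We now ask when it is still given by meromorphic functions, and when the underlying flow is integrable.

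\subsection{Integrability and monodromy}\label{s41}

A holomorphic vector field on a complex $m$-fold is called \emph{integrable} if it is one of $k$ commuting meromorphic vector fields that have $m-k$ common meromorphic first integrals. Both families must be generically independent. This notion includes Liouville and non-commutative integrability with meromorphic integrals \cite{AZ}.

Geodesic flows of semisimple symmetric spaces are integrable. In dimension $d$ and rank $r$, the Noether charges give $2d-r$ independent integrals. The invariant polynomials in the charges, which include the energy, generate $r$ independent commuting flows that preserve all the charges. See \cite{Chem} for Liouville integrability.

In the other direction we use the theorem of \cite{MRS,AZ}:
\begin{quote}
If a holomorphic vector field is integrable near a non-stationary integral curve $\Gamma$, then the differential Galois group of its variational equation of any order $j$ along $\Gamma$ has an abelian subgroup of finite index.
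\end{quote}
This group contains the monodromy group. The latter consists of the $j$-jets of the maps obtained by continuing nearby solutions along time paths that close up in $\Gamma$.

Let $\tau_m=2\pi im$. Let $\cD$ be the complex plane with the half-lines $i\pi k+(-\infty,0]$, $k$ odd, removed. It is simply connected and invariant under $\tau\mapsto\tau+2\pi i$.

\begin{lemma}\label{l2}
Let $\Gamma$ be a non-stationary solution, holomorphic and $2\pi i$-periodic on $\cD\setminus\{\tau_m\}$. Embed it in a holomorphic family of solutions with parameter $\epsilon$. Let $I(\tau)$ be a polynomial in the $\epsilon$-Taylor coefficients, of order at most three, of phase space functions holomorphic near $\Gamma$. Suppose that $\dot I$ is meromorphic on $\cD$, with poles only at the $\tau_m$, and that
\begin{equation}\label{crit}
\Res_{\tau=\tau_m}\dot I=c\,\tau_m^3,\qquad c\neq0 .
\end{equation}
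Then the vector field is not integrable near $\Gamma$, and continuation of nearby solutions around $\tau_1$ is not the identity.
\end{lemma}

\begin{proof}
Fix a base time $\tau_*$. Let $\mu_0$ be the $3$-jet of continuation from $\tau_*$ to $\tau_*+2\pi i$ in $\cD\setminus\{\tau_m\}$. Let $\mu_1$ be the $3$-jet of continuation along a loop around $0$.

If the field is integrable, then $\mu_0^m$ and $\mu_1^m$ commute for some $m\ge1$. Their commutator is continuation along a closed time path that winds $m$ times around $\tau_m$ and $-m$ times around $0$. Its $3$-jet is trivial, so $I$ returns to its initial value. But by \eqref{crit}, $I$ changes by $2\pi im\,c\,\tau_m^3\neq0$, a contradiction.

The last statement holds because $I$ is branched at $\tau_1$.
\end{proof}

\subsection{Cubic prepotentials}

We complexify the phase space by allowing all complex momenta and all $x,y\in\C^n$ with $N(y)\ne0$ and $\det g(y)\neq0$. In particular, rational first integrals are meromorphic.

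\begin{theorem}\label{t2}
For any cubic geometry the following are equivalent:
\begin{enumerate}
\item[(a)] $N$ is a Jordan norm, that is, $\cM$ is locally symmetric;
\item[(b)] every geodesic $z(t)$ continues to a meromorphic function of $t\in\C$;
\item[(c)] the geodesic flow is integrable.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (a). Geodesics satisfy $\Omega(z(t))\propto e^{tX}\Omega(z(0))$ for some $X\in\fg$, which gives (b). The Killing vectors are polynomial in $z,\bar z$, so Sec.~\ref{s41} gives (c).

Now assume that (a) fails. By Lemma \ref{l1} we can choose $e$ and $a\perp e$ with $E(a)\neq0$.

\smallskip
\emph{Step 1: canonical variables.} The momentum $p_x=g(y)\dot x$ is conserved. We consider solutions with $p_x=e$, and set
\[
w=\frac{N'(iy)}{N(iy)},\qquad u=\dot x-i\dot y .
\]
Then $dw=ig(y)\,dy$ and $u\cdot dw=p_y\cdot dy+d(ie\cdot y)$, so $(w,u)$ are canonical variables. The energy is $H=e\cdot u-\frac12g(y)(u,u)$. By \eqref{leg},
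\[
-g(y)=g(iy)=w\otimes w-N''(N_*'(w)).
\]
Hence
\begin{equation}\label{H}
H=H_0-N'(u)\cdot\rho'(w),\qquad H_0=e\cdot u+\tfrac12(w\cdot u)^2-N'(u)\cdot N'(w).
\end{equation}
The advantage of these variables is that $H_0$ is a polynomial.

\smallskip
\emph{Step 2: a reference geodesic.} Every cubic geometry contains the semicircle $z=(\tanh t+i/\cosh t)\,e$. With $t=\tau+i\pi/2$ it reads
\begin{equation}
w=\omega e,\quad u=\nu e,\qquad\omega=\sinh\tau,\quad\nu=\frac1{1+\cosh\tau}.
\end{equation}
These functions solve Hamilton's equations, which reduce to $\dot\omega=1+\omega^2\nu$ and $\dot\nu=-\omega\nu^2$. Call this solution $\Gamma$. In the full phase space it is $2\pi i$-periodic and holomorphic for $\tau\notin i\pi\mathbb Z$. Both $\omega$ and $\nu$ are holomorphic on all of $\cD$.

Write $w=\omega e+\alpha$ and $u=\nu e+\beta$. Lemma \ref{l1} and \eqref{base} give
\[
\rho'(w)=\frac{E'(\alpha)}{\omega}+O(\alpha^4),\qquad e\cdot\rho'(w)=-\frac{E(\alpha)}{\omega^2}+O(\alpha^5),
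\]
\[
N'(u)=\nu^2e+\nu\big((e\cdot\beta)e-\beta\big)+O(\beta^2).
\]
So $H-H_0$ starts at fourth order in $(\alpha,\beta)$, with the term
\begin{equation}\label{h4}
h_4=\frac{\nu^2}{\omega^2}E(\alpha)+\frac\nu\omega\,\beta\cdot E'(\alpha).
\end{equation}

\smallskip
\emph{Step 3: the variational equations.} Expand $\alpha=\sum_{j\ge1}\epsilon^j\alpha_j$ and $\beta=\sum_{j\ge1}\epsilon^j\beta_j$. The equations of orders one and two are those of $H_0$. Their coefficients are holomorphic on the simply connected domain $\cD$, and hence so are their solutions. For $\alpha_1,\beta_1\perp e$, the first order equations are
\[
\dot\alpha_1=2\omega\nu\,\alpha_1+\omega^2\beta_1,\qquad\dot\beta_1=-\nu^2\alpha_1-2\omega\nu\,\beta_1 .
\]
We choose a family whose first order term is the solution
\begin{equation}
\alpha_1=A\,a,\quad\beta_1=B\,a,\qquad A=\tau\cosh\tau-\sinh\tau,\quad B=2\nu+\tau\dot\nu .
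\end{equation}

At third order, the source is the Hamiltonian vector field of $h_4$ at $(\alpha_1,\beta_1)$, plus terms from $H_0$ that are holomorphic on $\cD$. Put $I=\beta_1\cdot\alpha_3-\alpha_1\cdot\beta_3$. The linearized flow preserves this pairing, so only the source contributes to $\dot I$. Euler's identity for $h_4$ gives
\begin{equation}
\dot I=4E(a)\left[\frac{\nu^2A^4}{\omega^2}+\frac{4\nu A^3B}{\omega}\right]+(\text{holomorphic on }\cD).
\end{equation}

\smallskip
\emph{Step 4: the residue.} Let $\tau=\tau_m+\sigma$. Since $\dot A=\tau\sinh\tau$,
\[
\omega=\sigma+O(\sigma^3),\qquad\nu=\tfrac12+O(\sigma^2),\qquad A=\tau_m+O(\sigma^2),\qquad B=1+O(\sigma).
\]
The first term in the bracket has no residue, and the second has residue $2\tau_m^3$. Thus
\begin{equation}\label{res1}
\Res_{\tau=\tau_m}\dot I=8\,E(a)\,\tau_m^3 .
\end{equation}
By Lemma \ref{l2}, (c) fails.

If (b) held, continuation around $\tau_1$, based at $t=0$, would fix all real initial data near those of $\Gamma$. By analyticity it would be the identity, contrary to Lemma \ref{l2}. So (b) fails too.
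\end{proof}

\subsection{Remarks}

For the models \eqref{LqP} and $a=(0,0,\psi)$, the coefficient in \eqref{res1} is
\begin{equation}
E(a)=\frac1{16}\Big[(\psi^T\psi)^2-\sum_\mu(\psi^T\gamma_\mu\psi)^2\Big].
\end{equation}
It vanishes identically exactly when $\psi\mapsto(\psi^T\gamma_\mu\psi)_\mu$ maps unit vectors to unit vectors. In the four magic models these maps are the Hopf fibrations.

On a homogeneous model all base points are equivalent. So for a non-symmetric $L(q,P,\dot P)$ the exponential parametrization has no meromorphic extension, and in particular it is not a rational function of the entries of a matrix exponential. Likewise no Lax pair, in solvable coordinates or otherwise, can supply a complete set of commuting meromorphic integrals.

\section{Generalization to Arbitrary Prepotentials}\label{s5}

Now let $\cM$ be any connected projective special K\"ahler manifold, with section $\Omega$ and $e^{-\mathcal K}=i\langle\Omega,\bar\Omega\rangle$. Static spherical solutions of charge $Q$ obey the radial equations of the Lagrangian \cite{FGK}
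\begin{equation}\label{FGK}
\dot U^2+g_{j\bar k}\dot z^j\dot{\bar z}^k+e^{2U}V,\qquad
V=|Z|^2+g^{j\bar k}D_jZ\,\overline{D_kZ},\qquad Z=e^{\mathcal K/2}\langle Q,\Omega\rangle .
\end{equation}
Every point $o$ is a supersymmetric attractor for some real charge $Q$, meaning that $D_jZ(o)=0$ and $Z(o)\neq0$. The solutions with $z\equiv o$ are then of Reissner--Nordstr\"om type.

Timelike reduction to $D=3^*$ gives a sigma model with target $\cM_3^*$ \cite{BMG}. Its extra coordinates are the electric and magnetic potentials $\zeta$ and the NUT potential $\varphi$. Its geodesics with charge $Q$ and zero NUT charge are the solutions of \eqref{FGK}, completed by
\begin{equation}\label{lift}
\dot\zeta\propto e^{2U}\mathsf C_zQ,\qquad\dot\varphi\propto\langle\zeta,\dot\zeta\rangle ,
\end{equation}
where $\mathsf C_z$ is the Weil operator. We complexify by taking $e^U\in\C^*$ and treating $z,\bar z$ as independent near the real locus. The other coordinates and all momenta are arbitrary complex numbers. The quaternionic $c$-map space \cite{FSab} has the same complexification.

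\begin{theorem}\label{t3}
\begin{enumerate}
\item[(i)] Let $o$ be a supersymmetric attractor for $Q$, and suppose $D_lC_{ijk}(o)\neq0$. Then the radial equations \eqref{FGK} are not integrable near any non-extremal Reissner--Nordstr\"om solution with $z\equiv o$.
\item[(ii)] The geodesic flow of $\cM_3^*$ is integrable if and only if $\cM$ is locally symmetric. The same holds for the $c$-map space of $\cM$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: the covariant frame at $o$.} We use the canonical coordinates of \cite{BCOV}. Let $\cV_0$ be the normalized section at $o$, and $\cV_j$ its covariant derivatives in an orthonormal frame. Together with their conjugates they form a basis, whose non-zero pairings are $\langle\cV_0,\bar\cV_0\rangle=-i$ and $\langle\cV_j,\bar\cV_k\rangle=i\delta_{jk}$. Choose the K\"ahler gauge and the coordinates so that
\[
\Omega=\cV_0+z^j\cV_j+b_j(z)\bar\cV_j+\phi(z)\bar\cV_0 ,\qquad b_j,\ \phi=O(z^2).
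\]
The condition $\langle\Omega,d\Omega\rangle=0$ reads $d\phi=z\cdot db-b\cdot dz$. Hence
\[
b=\partial f,\qquad\phi=z\cdot\partial f-2f,\qquad f=f_3+f_4+\cdots ,
\]
with $f_k$ homogeneous of degree $k$. Moreover
\[
e^{-\mathcal K}=1-z\cdot\bar z+|\partial f|^2-|\phi|^2 .
\]
The K\"ahler and Levi-Civita connections vanish at $o$, and $\langle\partial_i\Omega,\partial_j\partial_k\Omega\rangle=i\,\partial_i\partial_j\partial_kf$. So $D_lC_{ijk}(o)$ is a non-zero constant times $\partial_l\partial_i\partial_j\partial_kf_4$. By hypothesis there is a vector $a$ with $f_4(a)\neq0$.

\smallskip
\emph{Step 2: the potential.} The attractor condition puts $Q$ in the span of $\cV_0$ and $\bar\cV_0$. We may take the phase of $\cV_0$ to be adapted to $Q$, and absorb the size of $Q$ into $U$. Then $Q=i(\cV_0-\bar\cV_0)$ and $\langle Q,\Omega\rangle=1+\phi$.

Modulo terms of bidegree $(2,2)$ in $(z,\bar z)$ and terms of degree at least five,
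\[
|Z|^2=1+z\cdot\bar z+\phi+\bar\phi,\qquad
|DZ|^2=z\cdot\bar z+z\cdot\partial\phi+\bar z\cdot\bar\partial\bar\phi .
\]
Since $\phi=f_3+2f_4+\cdots$, this gives
\begin{equation}\label{V}
V=1+2z\cdot\bar z+(4f_3+10f_4)(z)+(4\bar f_3+10\bar f_4)(\bar z)+V_{2,2}+O(5).
\end{equation}
Also $g_{j\bar k}=\delta_{jk}+O(z\bar z)$, so that $\Gamma^j_{kl}=O(\bar z)$.

\smallskip
\emph{Step 3: the variational equations.} The equations of motion are
\[
\ddot U=e^{2U}V,\qquad\ddot z^j+\Gamma^j_{kl}\dot z^k\dot z^l=e^{2U}g^{j\bar k}\partial_{\bar k}V ,
\]
together with the formal conjugate of the second. Shifting and rescaling $\tau$, with a compensating shift of $U$, brings any non-extremal solution with $z\equiv o$ to the form $e^U=1/\sinh\tau$. This is $2\pi i$-periodic and holomorphic for $\tau\notin i\pi\mathbb Z$.

The linearized equation for $z$ is $\ddot z_1=2z_1/\sinh^2\tau$. It has the solution
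\[
z_1=\theta(\tau)\,a,\qquad\theta(\tau)=\tau\coth\tau-1 .
\]
Perturb the initial data of $z$ by $\epsilon$ times those of $z_1$, and leave the initial data of $\bar z$ and $U$ unchanged. By \eqref{V}, the Taylor coefficients $\bar z_1,U_1,U_2,z_2$ successively satisfy homogeneous linear equations with zero initial data. They all vanish, so
\[
z=\epsilon z_1+O(\epsilon^3),\qquad\bar z=O(\epsilon^2),\qquad e^{2U}=\frac{1+O(\epsilon^3)}{\sinh^2\tau}.
\]
In the equation for $\bar z$, the connection term and $V_{2,2}$ contribute only at order $\epsilon^5$. The term $f_3$ contributes nothing at order $\epsilon^3$, because $z_2=0$. What remains at that order is
\begin{equation}
\ddot{\bar z}_3-\frac{2\bar z_3}{\sinh^2\tau}=\frac{10\,\partial f_4(z_1)}{\sinh^2\tau}.
\end{equation}
For $I=z_1\cdot\dot{\bar z}_3-\dot z_1\cdot\bar z_3$ we obtain
\[
\dot I=40\,f_4(a)\,\frac{\theta^4}{\sinh^2\tau}.
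\]

\smallskip
\emph{Step 4: the residue.} We have $\theta(\tau_m+\sigma)=\tau_m\coth\sigma+\theta(\sigma)$, with $\theta(\sigma)=\frac13\sigma^2-\frac1{45}\sigma^4+\cdots$. Expand $\dot I$ in powers of $\tau_m$. The even powers multiply even functions of $\sigma$, which have no residue. The linear term is regular. For the cubic term,
\[
\frac{\coth^3\sigma\ \theta(\sigma)}{\sinh^2\sigma}=\frac1{3\sigma^3}+\frac1{5\sigma}+O(\sigma).
\]
Therefore
\begin{equation}\label{res2}
\Res_{\tau=\tau_m}\dot I=32\,f_4(a)\,\tau_m^3 ,
\end{equation}
and Lemma \ref{l2} proves (i).

\smallskip
\emph{Step 5: the flow on $\cM_3^*$.} The curvature of $\cM$ is a polynomial in $g$, $g^{-1}$, $C$ and $\bar C$, and $\bar DC=0$. So if $\cM$ is not locally symmetric, then $DC\neq0$ at some point $o$. By \eqref{lift}, the solution of Step 3 lifts to a geodesic with $\zeta\propto\coth\tau\ \mathsf C_oQ$ and $\varphi$ constant. This geodesic is again $2\pi i$-periodic and holomorphic for $\tau\notin i\pi\mathbb Z$. The family lifts too, with the same $I$. By Lemma \ref{l2} the geodesic flow is not integrable.

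Conversely, if $\cM$ is locally symmetric, then $\cM_3^*$ is locally a semisimple symmetric space \cite{BMG,CVP}. Its Killing vectors, given in \cite{dWVVP}, are holomorphic in our variables, so Sec.~\ref{s41} applies.
\end{proof}

If $\cM$ is not locally symmetric, then by analyticity $DC\neq0$ on an open dense set. The map $(c,z)\mapsto\mathrm{Re}\,(c\,\Omega(z))$, $c\in\C^*$, is a local diffeomorphism onto the set of charges that have a supersymmetric attractor. So part (i) applies to an open dense cone of these charges, which contains infinitely many integral ones.

\section{Conclusion}\label{s6}

The two features of the magic coset decomposition have different ranges of validity. Maximal covariance survives, in closed rational form, on every homogeneous cubic geometry. Meromorphic geodesics and integrability single out the Jordan models among all cubic geometries. After timelike reduction, integrability singles out the symmetric spaces among all special geometries. In particular the integration method of \cite{FS,Chem,FST} cannot yield complete sets of meromorphic integrals for the non-symmetric $L(q,P,\dot P)$, or for Calabi--Yau moduli spaces that are not locally symmetric.

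These negative statements concern integrals that are meromorphic in the variables specified above. They do not exclude integrals that are only smooth on the real phase space, or multivalued Hamilton--Jacobi functions. Nor do they exclude solvable subsectors, such as the supersymmetric flows.

Two questions are left open. The first is which consistent truncations of a non-symmetric model are integrable. The second is whether Theorem \ref{t2} has an analogue for the geodesics of $\cM$ itself when the prepotential is not cubic, where we have no universal reference geodesic to expand around.

\begin{thebibliography}{99}
\bibitem{CCM} S.~L.~Cacciatori, B.~L.~Cerchiai, A.~Marrani, \emph{Magic coset decompositions}, arXiv:1201.6314.
\bibitem{dWVP} B.~de Wit, A.~Van Proeyen, \emph{Special geometry, cubic polynomials and homogeneous quaternionic spaces}, hep-th/9112027.
\bibitem{dWVVP} B.~de Wit, F.~Vanderseypen, A.~Van Proeyen, \emph{Symmetry structure of special geometries}, hep-th/9210068. See also B.~de Wit, A.~Van Proeyen, \emph{Isometries of special manifolds}, hep-th/9505097, Eq.~(6.7).
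\bibitem{DFT} R.~D'Auria, S.~Ferrara, M.~Trigiante, \emph{Homogeneous special manifolds, orientifolds and solvable coordinates}, hep-th/0403204.
\bibitem{paint} P.~Fr\'e, F.~Gargiulo, J.~Rosseel, K.~Rulik, M.~Trigiante, A.~Van Proeyen, \emph{Tits--Satake projections of homogeneous special geometries}, hep-th/0606173.
\bibitem{FTV} P.~Fr\'e, M.~Trigiante, A.~Van Proeyen, \emph{Homogeneous non symmetric special K\"ahler geometries as broken isometry metrics on symmetric CV K\"ahler manifolds: a new tool for $r=2$ CaNNs}, arXiv:2609.23395.
\bibitem{CFGM} A.~Ceresole, S.~Ferrara, A.~Gnecchi, A.~Marrani, \emph{$d$-geometries revisited}, arXiv:1210.5983.
\bibitem{FS} P.~Fr\'e, A.~S.~Sorin, \emph{Supergravity black holes and billiards and Liouville integrable structure of dual Borel algebras}, arXiv:0903.2559.
\bibitem{Chem} W.~Chemissany, P.~Fr\'e, J.~Rosseel, A.~S.~Sorin, M.~Trigiante, T.~Van Riet, \emph{Black holes in supergravity and integrability}, arXiv:1007.3209.
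\bibitem{CRV} W.~Chemissany, J.~Rosseel, T.~Van Riet, \emph{Black holes as generalised Toda molecules}, arXiv:1009.1487.
\bibitem{FST} P.~Fr\'e, A.~S.~Sorin, M.~Trigiante, \emph{Integrability of supergravity black holes and new tensor classifiers of regular and nilpotent orbits}, arXiv:1103.0848.
\bibitem{GOPS} P.~Galli, T.~Ort\'\i n, J.~Perz, C.~S.~Shahbazi, \emph{Non-extremal black holes of $N=2$, $d=4$ supergravity}, arXiv:1105.3311.
\bibitem{MV} T.~Mohaupt, O.~Vaughan, \emph{The Hesse potential, the c-map and black hole solutions}, arXiv:1112.2876.
\bibitem{MRS} J.~J.~Morales-Ruiz, J.-P.~Ramis, C.~Sim\'o, \emph{Integrability of Hamiltonian systems and differential Galois groups of higher variational equations}, Ann.\ Sci.\ \'Ec.\ Norm.\ Sup\'er.\ 40 (2007) 845.
\bibitem{AZ} M.~Ayoul, N.~T.~Zung, \emph{Galoisian obstructions to non-Hamiltonian integrability}, arXiv:0901.4586, Theorem 1.
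\bibitem{CK} T.~Combot, C.~Koutschan, \emph{Third order integrability conditions for homogeneous potentials of degree $-1$}, arXiv:1111.5971.
\bibitem{GST} M.~G\"unaydin, G.~Sierra, P.~K.~Townsend, \emph{The geometry of $N=2$ Maxwell--Einstein supergravity and Jordan algebras}, Nucl.\ Phys.\ B242 (1984) 244.
\bibitem{CVP} E.~Cremmer, A.~Van Proeyen, \emph{Classification of K\"ahler manifolds in $N=2$ vector multiplet--supergravity couplings}, Class.\ Quant.\ Grav.\ 2 (1985) 445.
\bibitem{EKP} P.~Etingof, D.~Kazhdan, A.~Polishchuk, \emph{When is the Fourier transform of an elementary function elementary?}, Selecta Math.\ 8 (2002) 27.
\bibitem{Mostow} G.~D.~Mostow, \emph{Self-adjoint groups}, Ann.\ of Math.\ 62 (1955) 44.
\bibitem{FGK} S.~Ferrara, G.~W.~Gibbons, R.~Kallosh, \emph{Black holes and critical points in moduli space}, Nucl.\ Phys.\ B500 (1997) 75.
\bibitem{BMG} P.~Breitenlohner, D.~Maison, G.~W.~Gibbons, \emph{4-dimensional black holes from Kaluza--Klein theories}, Commun.\ Math.\ Phys.\ 120 (1988) 295.
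\bibitem{FSab} S.~Ferrara, S.~Sabharwal, \emph{Quaternionic manifolds for type II superstring vacua of Calabi--Yau spaces}, Nucl.\ Phys.\ B332 (1990) 317.
\bibitem{BCOV} M.~Bershadsky, S.~Cecotti, H.~Ooguri, C.~Vafa, \emph{Kodaira--Spencer theory of gravity and exact results for quantum string amplitudes}, Commun.\ Math.\ Phys.\ 165 (1994) 311.
\end{thebibliography}

\end{document}
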